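\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools,bbm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\I}{\mathrm{i}\mkern1mu}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Sieg}{\mathfrak{H}}
\newcommand{\vol}{\frac{\omega^n}{n!}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The HcscK equations and translations of Siegel's upper half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
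\noindent\textsc{Abstract.} Scarpa and Stoppa showed that the moment map equations of Donaldson's hyperk\"ahler reduction decouple for torus-invariant data on abelian varieties and toric manifolds. We give a short proof of their theorem, with no covariant derivatives. Invariant Hamiltonians act by translations of Siegel's upper half space, the Higgs tensor is the momentum conjugate to these translations, and the real equation is found by differentiating one function of a matrix. An elementary inequality for this derivative gives the convexity of the \textit{HK}-energy, and also uniqueness of solutions for an arbitrary Higgs tensor. We recover the relation to uniform $K$-stability in the toric case.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a compact K\"ahler manifold $M$ of complex dimension $n$, with symplectic form $\omega$, and let $\m{J}$ be the space of $\omega$-compatible almost complex structures. By the work of Fujiki~\cite{Fujiki} and Donaldson~\cite{Don97}, scalar curvature is a moment map for the action of the Hamiltonian group on $\m{J}$. Donaldson~\cite{Don03} suggested extending this picture to $T^*\!\m{J}$, on the model of Hitchin's equations, and treated complex curves. Scarpa and Stoppa~\cite{SS18} set up the extension in all dimensions.

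Their construction is fibrewise. Compatible linear complex structures form the symmetric space $\Sieg=\operatorname{Sp}(2n)/\operatorname{U}(n)$. Near its zero section, $T^*\Sieg$ carries the hyperk\"ahler metric of Biquard and Gauduchon~\cite{BG}, whose K\"ahler form is the pullback of that of $\Sieg$ plus $dd^c\rho$, for an explicit function $\rho$. A cotangent vector $\alpha$ at $J$ is described by a map $\alpha^\vee\colon T^{1,0}M\to T^{0,1}M$ such that $A=\alpha^\vee+\overline{\alpha^\vee}$ is tangent to $\m{J}$. We call $(J,\alpha)$ \emph{admissible} if the eigenvalues of $A^2$ are everywhere smaller than $1$. At an admissible pair the moment maps are
\begin{equation}\label{eq:mm}
\begin{split}
m^{\bb{R}}(h)&=\int_M\Big(2\,(s(g_J)-\hat{s})\,h+d^c\rho\,(\m{L}_{X_h}J,\m{L}_{X_h}\alpha)\Big)\vol,\\
m^{\bb{C}}(h)&=-\frac12\int_M\Tr(\alpha^\vee\m{L}_{X_h}J)\,\vol .
\end{split}
\end{equation}
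Here $s(g_J)$ is the Hermitian scalar curvature, $\hat s$ is its average, $dh=-X_h\lrcorner\,\omega$, and $d^c\rho=-d\rho\circ I$ for the canonical complex structure $I$ of $T^*\Sieg$. The \emph{HcscK equations} require that $m^{\bb{R}}(h)=m^{\bb{C}}(h)=0$ for all $h\in C^\infty(M,\bb{R})$.

The main theorem of~\cite{SS20} makes these equations explicit for torus-invariant pairs. Our purpose is to read that theorem directly from~\eqref{eq:mm}.

\subsection{The abelian case}

Let $M=\bb{C}^n/(\bb{Z}^n+\I\bb{Z}^n)$, with real coordinates $(y,w)$ in which the standard K\"ahler form is $\omega=2\sum_a dy^a\wedge dw_a$. The torus $\bb{T}^n$ acts by translating $w$. A smooth function $u(y)$ with periodic, positive definite Hessian $G=D^2u$ defines an invariant complex structure
\begin{equation}\label{eq:J}
J=\begin{pmatrix}0&-G^{-1}\\ G&0\end{pmatrix},
\end{equation}
whose $(1,0)$-forms are spanned by the entries of the column $\zeta=G\,dy+\I\,dw$. Lowering an index turns an invariant $\alpha$ into a complex symmetric matrix $\xi(y)$, the \emph{Higgs tensor}:
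\begin{equation}\label{eq:xi}
\bar\zeta\circ\alpha^\vee=G\,\xi\,\zeta .
\end{equation}
We impose no integrability condition on $\alpha$. As we will see, admissibility means that $\xi G\bar\xi G$ has spectral radius less than $1$.

\begin{theorem}[{\cite[Theorem 1.1]{SS20}}]\label{thm:main}
Let $(J,\alpha)$ be an invariant admissible pair on the abelian variety $M$, with $J$ as in~\eqref{eq:J}. The equations $m^{\bb{C}}=0$ and $m^{\bb{R}}=0$ are equivalent, respectively, to
\begin{equation}\label{eq:system}
\xi^{ab}_{,ab}=0\qquad\text{and}\qquad
\left(\left(\Id-\xi\,D^2u\,\bar\xi\,D^2u\right)^{\frac12}(D^2u)^{-1}\right)^{ab}_{,ab}=0 .
\end{equation}
\end{theorem}

The proof in~\cite{SS20} first diagonalises a curvature operator of $\Sieg$. It then uses computations from~\cite{SS18} to express $m^{\bb{R}}$, on any K\"ahler manifold, through the divergence of a vector field built from $\nabla\alpha$. Finally it transforms each covariant derivative by Legendre duality and checks that the unwanted terms cancel or are imaginary. A general divergence formula is also the starting point of Scarpa's thesis~\cite{Sca20} and of his extension to other spectral functions~\cite{Sca22}.

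We bypass that formula. It is enough to evaluate~\eqref{eq:mm} on functions $h(y)$. Donaldson observed in~\cite[\S2.1.2]{Don08} that such a function acts on the Siegel coordinate $Z$ of $J$ by adding a multiple of $D^2h$, and he explained Abreu's formula in this way. We add that $\xi$ is the canonical fibre coordinate conjugate to $Z$, so it does not move at all. The moment maps are then given by $\xi$ and by the derivative of $\rho$ in $\operatorname{Im}Z$. This is the mechanism familiar from the Legendre transform construction of hyperk\"ahler metrics~\cite{HKLR}. The only geometric inputs are the Biquard--Gauduchon formula for $\rho$ and Abreu's formula for $s(g_J)$.

The same derivative governs the variational theory. For a fixed $\xi$, let $\m{A}(\xi)$ be the set of potentials $u$ such that $u-\frac12\abs{y}^2$ is periodic and $(u,\xi)$ is admissible. Up to an additive constant, the \emph{periodic HK-energy} of~\cite{SS20} is
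\begin{equation*}
\widehat{\m{F}}(u)=\frac12\int_{\bb{R}^n/\bb{Z}^n}\big(\rho-\log\det D^2u\big)\,d\mu ,
\end{equation*}
where $d\mu$ is Lebesgue measure.

\begin{theorem}\label{thm:energy}
Let $\xi$ be any Higgs tensor.
\begin{enumerate}
\item[(i)] The critical points of $\widehat{\m{F}}$ in $\m{A}(\xi)$ are the solutions of the second equation in~\eqref{eq:system}.
\item[(ii)] $\widehat{\m{F}}$ is convex on every segment contained in $\m{A}(\xi)$.
\item[(iii)] Any two critical points in $\m{A}(\xi)$ differ by a constant.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Proposition 1.4 and Theorem 1.5 of~\cite{SS20}, where convexity comes from second variation formulas for eigenvalues. The set $\m{A}(\xi)$ need not be convex, so (iii) does not follow from (ii). Uniqueness is obtained in~\cite{SS20} on a subset of $\m{A}(\xi)$, when $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ are semidefinite or when $n=2$ and $\det\xi=0$. We have not found the unrestricted statement (iii) in the literature.

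\subsection{The toric case}

Let $M$ be toric, with Delzant polytope $P=\{\ell_r\geq0\text{ for all }r\}$. Its dense orbit is $P^\circ\times\bb{T}^n$. We normalise the action-angle coordinates so that $\omega=2\sum_a dy^a\wedge dw_a$ and Guillemin's boundary conditions read $u-\sum_r\ell_r\log\ell_r\in C^\infty(P)$. We consider smooth, invariant, admissible pairs $(J,\alpha)$ on $M$, given on the dense orbit by~\eqref{eq:J} and~\eqref{eq:xi} for such a potential $u$.

Put $C=4\hat s$, define $d\sigma$ on the facet $\{\ell_r=0\}$ by $d\sigma\wedge d\ell_r=\pm d\mu$, and set
\begin{equation*}
\m{L}_C(h)=\int_{\partial P}h\,d\sigma-C\int_Ph\,d\mu .
\end{equation*}
Take an interior point of $P$ as the origin. The polytope is \emph{uniformly $K$-stable}~\cite{CLS} if $\m{L}_C$ vanishes on affine functions and there is $\delta>0$ such that $\m{L}_C(h)\geq\delta\int_{\partial P}h\,d\sigma$ for all convex $h\in C^0(P)\cap C^\infty(P^\circ)$ with $h(0)=0$ and $dh(0)=0$.

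\begin{theorem}\label{thm:toric}
For pairs as above on a toric manifold, the following hold.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} is valid on $P^\circ$, with $-C$ on the right-hand side of the second equation.
\item[(ii)] If two solutions of $m^{\bb{R}}=0$ have the same $\xi$, their potentials differ by an affine function.
\item[(iii)] If $m^{\bb{R}}=0$ has a solution, then $P$ is uniformly $K$-stable.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are due to Scarpa and Stoppa, and (ii) removes their restrictions on $\xi$ and $u$. We do not revisit the existence theorems of~\cite{SS20}.

\bigbreak

Section~\ref{sec:siegel} contains the linear algebra, and Section~\ref{sec:coords} deduces Theorem~\ref{thm:main} and its toric version. These two sections form the whole proof of the main theorem. Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}, and Section~\ref{sec:toric} completes the proof of Theorem~\ref{thm:toric}.

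\section{An explicit expression for the Biquard--Gauduchon function}\label{sec:siegel}

In this Section $(y,w)$ are linear coordinates on $\bb{R}^{2n}$. We write $\Tr$ for the trace of an endomorphism of $\bb{C}^{2n}$ and $\tr$ for the trace of an $n\times n$ matrix. On $T_J\Sieg$ the metric is $\frac12\Tr(AB)$ and the complex structure is $A\mapsto JA$.

Every $J\in\Sieg$ corresponds to a unique complex symmetric matrix $Z$ with $G=\operatorname{Im}Z>0$, by the requirement that
\begin{equation*}
\zeta=\I\,(dw-Z\,dy)
\end{equation*}
be a basis of $(1,0)$-forms. The structure~\eqref{eq:J} has $Z=\I G$. For any $Z$ we define $\xi$ by~\eqref{eq:xi}.

\begin{lemma}\label{lem:coords}
The matrices $(Z,\xi)$ are holomorphic coordinates on $T^*\Sieg$. If $\dot J$ is the variation of $J$ induced by $\dot Z$, then
\begin{equation}\label{eq:pairing}
\Tr(\alpha^\vee\dot J)=\tr(\xi\dot Z).
\end{equation}
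For $B$ real symmetric, pullback by the shear $(y,w)\mapsto(y,w+By)$ sends $(Z,\xi)$ to $(Z-B,\xi)$.
\end{lemma}

\begin{proof}
Since $\zeta+\bar\zeta=2G\,dy$, we have $\dot\zeta=-\frac{\I}{2}\dot ZG^{-1}(\zeta+\bar\zeta)$. Differentiating $\zeta\circ J=\I\zeta$ gives
\begin{equation*}
\zeta\circ\dot J=\I\dot\zeta-\dot\zeta\circ J=\dot ZG^{-1}\bar\zeta .
\end{equation*}
Hence $J\dot J$ corresponds to $\I\dot Z$, so $Z$ is holomorphic. Taking $\dot J=A$ shows that $\bar\xi=G^{-1}\dot ZG^{-1}$ is symmetric. For general $\dot J$ we have $\zeta\circ\alpha^\vee\dot J=0$ and $\bar\zeta\circ\alpha^\vee\dot J=G\xi\dot ZG^{-1}\bar\zeta$. This proves~\eqref{eq:pairing}, which says that $\xi$ is the fibre coordinate dual to $dZ$. Finally, the shear pulls $\zeta(Z)$ back to $\zeta(Z-B)$. It leaves $G$ unchanged, and so by~\eqref{eq:xi} it leaves $\xi$ unchanged.
\end{proof}

Set $N=\xi G\bar\xi G$ and $\eta=G^{\frac12}\xi G^{\frac12}$. Then $N=G^{-\frac12}\eta\eta^*G^{\frac12}$, so the eigenvalues of $N$ are real and non-negative. By~\eqref{eq:xi} and its conjugate, $A^2$ acts on $\zeta$ by the matrix $G\bar\xi G\xi=N^\intercal$, and on $\bar\zeta$ by the conjugate matrix. Thus $A^2$ has the eigenvalues of $N$, with doubled multiplicities, and admissibility means that these are less than $1$. In that case
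\begin{equation}\label{eq:V}
V=V(G,\xi):=(\Id-N)^{\frac12}G^{-1}=G^{-\frac12}(\Id-\eta\eta^*)^{\frac12}G^{-\frac12}
\end{equation}
is Hermitian, and $0<V\leq G^{-1}$.

The function $\rho$ in~\eqref{eq:mm} is given by the formula of Biquard and Gauduchon~\cite{BG}, which for $\Sieg$ reads as follows (see~\cite[\S3.2]{SS18}):
\begin{equation}\label{eq:BG}
\rho=\frac12\Tr\big(\beta(\Xi_A)(A)\,A\big),\qquad
\beta(x)=\frac1x\left(\sqrt{1+x}-1-\log\frac{1+\sqrt{1+x}}{2}\right).
\end{equation}
Here $\Xi_A(B)=-\frac12(A^2B+BA^2)$ is the curvature operator of $\Sieg$ in the complex direction of $A$.

\begin{proposition}\label{prop:rho}
On admissible pairs $\rho$ depends only on $G$ and $\xi$. For $B$ real symmetric,
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\rho(G+tB,\xi)=\tr\big((G^{-1}-V)B\big).
\end{equation*}
\end{proposition}

\begin{proof}
The function $\beta$ is analytic in the unit disc, and $\Xi_A^k(A)=(-A^2)^kA$. Therefore
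\begin{equation*}
\rho=\frac12\Tr f(A^2)=\tr f(N),\qquad f(x)=x\beta(-x)=1-\sqrt{1-x}+\log\frac{1+\sqrt{1-x}}{2}.
\end{equation*}
Now vary $G$ in the direction $B$. By cyclicity of the trace, for $k\geq1$,
\begin{equation*}
\frac{d}{dt}\tr N^k=k\tr\big(N^{k-1}(\xi G\bar\xi B+\xi B\bar\xi G)\big)
=k\tr(N^kG^{-1}B)+k\tr(\bar N^kG^{-1}B).
\end{equation*}
The last two terms are conjugate. They are also real, because $N^kG^{-1}$ is Hermitian, so they are equal. Summing the power series of $f$, we find that the derivative of $\rho$ is $\tr(2Nf'(N)G^{-1}B)$. To conclude, note that $2xf'(x)=1-\sqrt{1-x}$.
\end{proof}

The intermediate formula $\rho=\tr f(N)$ was found in~\cite[\S2]{SS20} by diagonalising $\Xi_A$.

\section{The HcscK equations in symplectic coordinates}\label{sec:coords}

We treat both geometries together. The functions $z=\nabla u(y)+\I w$ are local holomorphic coordinates, with $dz=\zeta$ and $\omega=\I u^{ab}dz_a\wedge d\bar z_b$, where $(u^{ab})=G^{-1}$. The scalar curvature is given by Abreu's formula~\cite{Abreu},
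\begin{equation}\label{eq:abreu}
s(g_J)=\tfrac14\,\partial_{y^a}\big(u^{ab}\partial_{y^b}\log\det G\big)=-\tfrac14\,u^{ab}_{,ab}.
\end{equation}
In particular $C=4\hat s$ vanishes in the abelian case.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:toric}(i)]
Each integrand in~\eqref{eq:mm} is a linear differential operator with smooth coefficients applied to $h$. So each moment map is the $L^2$-pairing of $h$ with a smooth function on $M$. The torus preserves $\omega$, $J$ and $\alpha$, hence it preserves these two functions. They are therefore determined by testing against $h=h(y)$. In the toric case, by continuity, we may also take $h$ compactly supported in $P^\circ$.

The Hamiltonian flow of $h(y)$ is
\begin{equation*}
(y,w)\longmapsto\big(y,\,w+\tfrac t2\nabla h(y)\big).
\end{equation*}
It fixes $y$, and its differential is the shear with $B=\frac t2D^2h$. Since $Z$ and $\xi$ depend only on $y$, Lemma~\ref{lem:coords} shows that $(\m{L}_{X_h}J,\m{L}_{X_h}\alpha)$ is the vector
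\begin{equation*}
(\dot Z,\dot\xi)=\big(-\tfrac12D^2h,\,0\big).
\end{equation*}
Applying $-I$ to it gives $(\frac{\I}{2}D^2h,0)$, the variation of $G$ by $\frac12D^2h$ at fixed $\xi$. So Proposition~\ref{prop:rho} yields
\begin{equation*}
d^c\rho\,(\m{L}_{X_h}J,\m{L}_{X_h}\alpha)=\tfrac12\tr\big((G^{-1}-V)D^2h\big).
\end{equation*}
Together with~\eqref{eq:pairing} and~\eqref{eq:abreu}, this turns~\eqref{eq:mm} into
\begin{align}
m^{\bb{C}}(h)&=\frac14\int_M\xi^{ab}h_{,ab}\,\vol,\nonumber\\
m^{\bb{R}}(h)&=\frac12\int_M\Big((u^{ab}-V^{ab})\,h_{,ab}-(u^{ab}_{,ab}+C)\,h\Big)\vol.\label{eq:weak}
\end{align}
The volume form has constant density in the coordinates $(y,w)$. When we integrate by parts twice, the terms in $u^{ab}$ cancel. The functions representing $m^{\bb{C}}$ and $m^{\bb{R}}$ are thus
\begin{equation*}
\tfrac14\,\xi^{ab}_{,ab}\qquad\text{and}\qquad-\tfrac12\big(V^{ab}_{,ab}+C\big).
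\end{equation*}
By~\eqref{eq:V}, their vanishing is the required system.
\end{proof}

\begin{remark}\label{rem:potential}
The cancellation has a simple reason. The function $\rho-\log\det G$ is a K\"ahler potential for the Biquard--Gauduchon metric, it does not depend on $\operatorname{Re}Z$, and its gradient in $G$ is $-\operatorname{Re}V$. So $\operatorname{Re}V$ is, up to a constant factor, the moment map of the translations $Z\mapsto Z+B$.
\end{remark}

\section{The periodic \textit{HK}-energy}\label{sec:energy}

Convexity and uniqueness both follow from one inequality between matrices.

\begin{lemma}\label{lem:monotone}
Let $(G_0,\xi)$ and $(G_1,\xi)$ be admissible, with $G_0\neq G_1$, and put $V_k=V(G_k,\xi)$. Then
\begin{equation*}
\tr\big((V_1-V_0)(G_1-G_0)\big)<0 .
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{eq:V}, each $V_k$ solves the Riccati equation
\begin{equation*}
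V_kG_kV_k+\xi G_k\bar\xi=G_k^{-1}.
\end{equation*}
Write $B=G_1-G_0$ and $D=V_1-V_0$. Subtracting the two equations gives
\begin{equation}\label{eq:sylvester}
V_1G_1D+DG_0V_0=-\big(G_1^{-1}BG_0^{-1}+V_1BV_0+\xi B\bar\xi\big).
\end{equation}

As in~\cite{SS20}, we use the Autonne--Takagi factorisation~\cite[\S4.4]{HJ}: a complex symmetric matrix can be written as $U\Lambda U^\intercal$, with $U$ unitary and $\Lambda$ diagonal and non-negative. Write $G_k^{1/2}\xi G_k^{1/2}=U_k\Lambda_kU_k^\intercal$. By admissibility $\Lambda_k<\Id$. With $Q_k=G_k^{-1/2}U_k$ and $\Gamma_k=(\Id-\Lambda_k^2)^{1/2}$ we have
\begin{equation*}
G_k^{-1}=Q_kQ_k^*,\qquad\xi=Q_k\Lambda_kQ_k^\intercal,\qquad V_k=Q_k\Gamma_kQ_k^* .
\end{equation*}
Define $E$ and $R$ by $D=Q_1EQ_0^*$ and $R=Q_1^*BQ_0\neq0$. In~\eqref{eq:sylvester}, substitute $\xi=Q_1\Lambda_1Q_1^\intercal$ and $\bar\xi=\bar Q_0\Lambda_0Q_0^*$. Since $B$ is real, we obtain
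\begin{equation*}
\Gamma_1E+E\,\Gamma_0=-\big(R+\Gamma_1R\,\Gamma_0+\Lambda_1\bar R\Lambda_0\big).
\end{equation*}
This can be solved entry by entry. Let $\gamma_i,\lambda_i$ be the diagonal entries of $\Gamma_1,\Lambda_1$, and $\gamma'_j,\lambda'_j$ those of $\Gamma_0,\Lambda_0$. The number $\tr(DB)=\tr(ER^*)$ is real, so
\begin{equation*}
-\tr(DB)=\sum_{i,j}\frac{(1+\gamma_i\gamma'_j)\abs{R_{ij}}^2+\lambda_i\lambda'_j\operatorname{Re}(R_{ij}^2)}{\gamma_i+\gamma'_j}.
\end{equation*}
This is positive because $0\leq\lambda_i\lambda'_j<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $u_t=u+th\in\m{A}(\xi)$, with $h$ periodic, and put $V_t=V(D^2u_t,\xi)$. By Proposition~\ref{prop:rho},
\begin{equation*}
\frac{d}{dt}\widehat{\m{F}}(u_t)=-\frac12\int\tr(V_tD^2h)\,d\mu=-\frac12\int(V_t)^{ab}_{,ab}\,h\,d\mu .
\end{equation*}
This proves (i). Lemma~\ref{lem:monotone} shows that $-\tr(V_tD^2h)$ is non-decreasing in $t$ at each point, which proves (ii).

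For (iii), let $u_0,u_1$ be critical points and $h=u_1-u_0$. The first variations at $u_0$ and at $u_1$ in the direction $h$ both vanish, so
\begin{equation}\label{eq:unique}
\int\tr\big((V_1-V_0)(D^2u_1-D^2u_0)\big)\,d\mu=0 .
\end{equation}
By Lemma~\ref{lem:monotone}, $D^2h$ vanishes identically. As $h$ is periodic, it is constant.
\end{proof}

\begin{remark}
In view of Remark~\ref{rem:potential}, the infinitesimal form of Lemma~\ref{lem:monotone} expresses the positivity of the Biquard--Gauduchon metric. The Lemma says more, since the segment from $G_0$ to $G_1$ may leave the admissible set. For example, if $\xi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then $\diag(g_1,g_2)>0$ is admissible exactly when $g_1g_2<1$.
\end{remark}

\section{Solutions of the toric HcscK system}\label{sec:toric}

We use Donaldson's integration by parts formula~\cite[Lemma 3.3.5 and (3.3.6)]{Don02}: if $u$ satisfies Guillemin's boundary conditions and $h\in C^\infty(P)$, then
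\begin{equation*}
\int_Pu^{ab}h_{,ab}\,d\mu=\int_Pu^{ab}_{,ab}\,h\,d\mu+\int_{\partial P}h\,d\sigma .
\end{equation*}
No boundary analysis of $V$ is needed. Indeed, any $h\in C^\infty(P)$ is a smooth Hamiltonian on $M$, and~\eqref{eq:weak} holds for it, since the integrand was computed pointwise on a set of full measure. Combining the two formulas, we see that a solution of $m^{\bb{R}}=0$ satisfies
\begin{equation}\label{eq:L}
\m{L}_C(h)=\int_P\tr(V\,D^2h)\,d\mu\qquad\text{for all }h\in C^\infty(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:toric}(ii)]
The difference $h=u_1-u_0$ of the two potentials lies in $C^\infty(P)$. Subtracting the two identities~\eqref{eq:L} gives~\eqref{eq:unique}. By Lemma~\ref{lem:monotone}, $D^2h=0$.
\end{proof}

That an identity like~\eqref{eq:L} with $V>0$ forces uniform stability goes back to Chen, Li and Sheng~\cite{CLS}, and their argument is the one invoked in~\cite{SS20}. We give a direct estimate.

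\begin{proof}[Proof of Theorem~\ref{thm:toric}(iii)]
By~\eqref{eq:L}, $\m{L}_C$ vanishes on affine functions. In particular $C>0$. Let $h$ be convex with $h(0)=0$ and $dh(0)=0$, so that $h\geq0$. Since $h(ty)\to h(y)$ uniformly as $t\uparrow1$, we may assume that $h\in C^\infty(P)$.

On the cone over the facet $\{\ell_r=0\}$, write $y=tq$ with $q\in\partial P$. There $d\mu=\ell_r(0)\,t^{n-1}dt\,d\sigma$ and $h(tq)\leq h(q)$. So we can fix $\tau<1$, independent of $h$, such that $K=\tau P$ satisfies
\begin{equation*}
C\int_{P\setminus K}h\,d\mu\leq\frac12\int_{\partial P}h\,d\sigma .
\end{equation*}
Fix also $\varepsilon>0$ with $-\varepsilon K\subset K$. By convexity, for $y\in K$,
\begin{equation*}
h(y)\leq y\cdot\nabla h(y)\leq y\cdot\big(\nabla h(y)-\nabla h(-\varepsilon y)\big).
\end{equation*}
Let $p$ be the mean of $\nabla h$ over $K$. Integrating, we find constants $c_i$ independent of $h$ such that
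\begin{equation*}
\int_Kh\,d\mu\leq c_1\int_K\abs{\nabla h-p}\,d\mu\leq c_2\int_K\abs{D^2h}\,d\mu\leq c_3\,\m{L}_C(h).
\end{equation*}
The second step is the Poincar\'e inequality. The third follows from~\eqref{eq:L}, because $D^2h\geq0$, $V>0$ on $P^\circ$, and $V$ is uniformly positive on $K$. Therefore
\begin{equation*}
\int_{\partial P}h\,d\sigma=\m{L}_C(h)+C\int_Ph\,d\mu\leq(1+Cc_3)\,\m{L}_C(h)+\frac12\int_{\partial P}h\,d\sigma ,
\end{equation*}
and we can take $\delta=\frac12(1+Cc_3)^{-1}$.
\end{proof}

\end{document}
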